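\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\hR}{\hat R}
\newcommand{\hS}{\hat S}
\newcommand{\hPhi}{{\hat\Phi}}
\newcommand{\hSigma}{{\hat\Sigma}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Dsg}{\mathcal{D}_{\mathrm{sg}}}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Pic}{Pic}
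\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[The Herbst--Walcher relations]
{A short proof of the Herbst--Walcher relations among autoequivalences
of toric Calabi--Yau categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 18G80; Secondary 14F08, 14J32}

\begin{abstract}
Herbst and Walcher attached relations among autoequivalences to every phase of a
toric Calabi--Yau complete intersection. We derive these relations by taking
kernels and cokernels. With the same device we give short proofs of the
equivalences that carry them to the derived category of the complete
intersection. Only finitely generated graded modules are used.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Let $s$ be a section of a line bundle on a smooth projective variety, and let $A$
be a coherent sheaf. The cone of multiplication by $s$ on $A$ has two cohomology
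sheaves, the kernel and the cokernel. Both are annihilated by $s$, and by
whatever annihilates $A$. So if $s_1,\dots,s_t$ have no common zero, taking
their cones in succession destroys every object of the derived category. On
K-theory, the twists $M_j$ by the corresponding line bundles then satisfy
$\prod_j(M_j-\id)=0$.

Herbst and Walcher \cite{HW} found relations of this shape in every phase of a
Calabi--Yau complete intersection $X=\{G_1=\dots=G_\ell=0\}$ in a toric variety
$\PP_\Sigma$. One adjoins variables $p_a=x_{n+a}$ to the Cox coordinates
$x_1,\dots,x_n$ and forms $W=\sum_ap_aG_a$. Each $x_i$ has a toric divisor
$D_i$, a lattice vector $\hat v_i$ and an R-degree $r_i\in\{0,2\}$. Each phase
$\hPhi$ of the secondary fan determines a quotient $\cC_\hPhi$ of the graded
singularity category of $W$. The definitions are recalled in
section~\ref{prelim}. Their main result reads as follows.

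\begin{theorem}\label{main}
Let $\hPhi$ be a phase, and consider the endofunctors
\[
\cN_\hPhi(x_i)(A)=\Cone\bigl(x_i:A\to A\otimes\cO(D_i)[r_i]\bigr)
\]
of $\cC_\hPhi$. If $\cI\subset\{1,\dots,n+\ell\}$ and no cone of $\hPhi$ has all
the $\hat v_i$, $i\in\cI$, among its edges, then
\[
\bigcirc_{i\in\cI}\,\cN_\hPhi(x_i)\cong0 .
\]
\end{theorem}

\begin{corollary}\label{kth}
For such $\cI$, the automorphisms $M^{D_i}_\hPhi$ of $K(\cC_\hPhi)$ induced by
twisting satisfy $\prod_{i\in\cI}(M_\hPhi^{D_i}-\id)=0$.
\end{corollary}

The argument of our first paragraph proves Theorem~\ref{main}. It is written out
in Lemma~\ref{cones} and at the start of section~\ref{relations}, and needs
nothing else. In \cite{HW} the theorem is deduced from a remark, stated without
proof, that the tensor product with a Koszul complex is torsion. The model there
is a Koszul resolution, although the $x_i$ need not form a regular sequence
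modulo $W$. Our lemma is a form of the familiar fact that an ideal annihilates
its Koszul homology, and no question of regularity arises.

The larger saving concerns the full form of the result, Theorem~\ref{full}, in
which the relations of all phases hold on the single category $D^b(X)$. For the
quintic this includes Kontsevich's relation $\cM^5\cong[2]$. It requires an
equivalence $D^b(X)\cong\cC_\hSigma$ with the geometric phase
(Theorem~\ref{geometric}), and equivalences between neighbouring phases
(Theorem~\ref{walls}). We prove both. Our four theorems are numbered as in the
arXiv version of \cite{HW}, and no result of that paper is used.

Both equivalences have been proved again since 2009. The first was obtained by
Isik \cite{Isik} through linear Koszul duality for dg algebras, and by Shipman
\cite{Shipman} and Hirano \cite{Hirano} through categories of factorizations;
see also Burke and Stevenson \cite[\S7]{BuS}. In section~\ref{ci} we use the
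same functor as Shipman and Hirano, and we split perfect complexes by degree as
Orlov does \cite{Orlov}. The remaining computation is a single Koszul complex.

The second rests on the grade restriction rule of van den Bergh \cite{vdB},
Kawamata \cite{Kawamata} and Herbst, Hori and Page \cite{HHP}. Segal
\cite{Segal} proved it for a one-dimensional torus, using dg categories of
branes. Ballard, Favero and Katzarkov \cite{BFK} and Halpern-Leistner \cite{HL}
treated general quotients through stratifications and semiorthogonal
decompositions. Derived truncation by weight is developed further in
\cite{BDF,Yeung}. In section~\ref{phases} our weight estimate for morphisms, and
our treatment of free modules, are algebraic versions of Segal's. The
simplification lies in moving an arbitrary object into the window. The relation
of Theorem~\ref{main} itself lowers all weights as far as we like, after which
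\emph{one} underived truncation of a two-term resolution suffices. We need no dg
enhancement, stack, local cohomology or semiorthogonal decomposition.

\section{Preliminaries}\label{prelim}

Let $\PP_\Sigma$ be a smooth complete toric variety. Its Cox ring
$R=\C[x_1,\dots,x_n]$ is graded by $\Pic(\PP_\Sigma)=\Z^k$, with $\deg x_i=w_i$.
Let $G_1,\dots,G_\ell\in R$ be a homogeneous regular sequence of degrees $d_a$,
where $\sum_ad_a=\sum_{i\le n}w_i$. Put
\[
S=R/(G_1,\dots,G_\ell),\qquad \hR=R[p_1,\dots,p_\ell],\qquad
W=\sum_ap_aG_a,\qquad \hS=\hR/(W).
\]
The variable $x_{n+a}=p_a$ has degree $w_{n+a}=-d_a$ and R-degree $r_{n+a}=2$,
while $r_i=0$ for $i\le n$. Thus $W$ has degree $0$ and R-degree $2$.

Modules over $\hR$ and its quotients are finitely generated and graded by
$\Z^k\times2\Z$, and the twist $M(q)\{r\}$ has $M_{(q,r)}$ in degree $(0,0)$.
Modules over $S$ are graded by $\Z^k$ only. Since $\PP_\Sigma$ is complete, some
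linear function of the two degrees is positive on all variables. Hence graded
projective modules are free and minimal free covers exist.

A \emph{phase} is a maximal cone of the secondary fan of $w_1,\dots,w_{n+\ell}$.
It is labelled by a fan $\hPhi$ whose edges are among the Gale dual vectors
$\hat v_i$. The ideal $J_\hPhi$ is generated by the monomials
\begin{equation}\label{cox}
\prod_{\hat v_i\text{ not an edge of }\kappa}x_i,\qquad\kappa\in\hPhi .
\end{equation}
Its zero set $Z_\hPhi\subset\C^{n+\ell}$ has the following description
\cite[Chapter~14]{CLS}. For any $\theta$ in the interior of the phase,
\begin{equation}\label{git}
x\notin Z_\hPhi\iff\theta\in\Gamma(x):=\sum_{x_i\ne0}\mathbb{R}_{\ge0}\,w_i .
\end{equation}
As in \cite{HW}, the fan $\hSigma$ of the total space of
$\bigoplus_a\cO(-d_a)$ is taken to be a phase. The ideal $J_\hSigma$ is
generated by the irrelevant ideal $J_\Sigma\subset R$.

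Write $\cD=D^b(\gr\hS)$. The subcategory \emph{generated} by some objects is the
smallest strictly full triangulated subcategory containing them. Let $\Perf$ be
generated by the free modules. For a homogeneous ideal $I$, let $\cD_I$ be
generated by the modules annihilated by $I$. Filtering by powers of $I$ shows
that $\cD_I$ contains all $I$-torsion modules, so that
\[
\cD_I\subset\cD_J\quad\text{whenever}\quad V(I)\subset V(J).
\]
The categories of \cite{HW} are the Verdier quotients
\[
\Dsg=\cD/\Perf,\qquad \cC_\hPhi=\cD/\langle\Perf,\cD_{J_\hPhi}\rangle .
\]

For $s$ homogeneous of degrees $(w,r)$, let
$\cN(s)(A)=\Cone(s:A\to A(w)\{r\})$. This is the tensor product with a two-term
complex of free modules, so it is an exact functor and preserves $\Perf$.

\begin{lemma}\label{cones}
$\cN(s)$ maps $\cD_I$ into $\cD_{I+(s)}$. Consequently
$\cN(s_1)\circ\dots\circ\cN(s_t)$ maps $\cD$ into $\cD_{(s_1,\dots,s_t)}$.
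\end{lemma}

\begin{proof}
It suffices to consider a module $M$ annihilated by $I$. Then $\cN(s)(M)$ is an
extension of $\operatorname{coker}s$ by $(\ker s)[1]$, and $I+(s)$ annihilates
both modules. For the second claim, start from $\cD_{(0)}=\cD$.
\end{proof}

In particular $\cN(s)$ descends to all our quotients. The remaining lemmas are
standard, and serve for sections \ref{ci} and \ref{phases}. We write
$\cK(s_1,\dots,s_t)$ for the Koszul complex ending in $\hS$ in degree $0$. Then
$\cK(s_1,\dots,s_t)\otimes A$ is a twist of
$\cN(s_1)\circ\dots\circ\cN(s_t)(A)$. We say that $s$ \emph{acts as zero} on $A$,
in $\cD$ or in a quotient by a twist-invariant subcategory, if the morphism
$s:A\to A(w)\{r\}$ vanishes there.

\begin{lemma}\label{nil}
{\rm(a)} If $s\in I$ and $C\in\cD_I$, some power of $s$ acts as zero on $C$.

{\rm(b)} If $s_1,\dots,s_t$ act as zero on $C$, then every morphism $E\to C$
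factors through $\cK(s_1,\dots,s_t)\otimes E$. In particular, $C$ is a summand
of an object of $\cD_{(s_1,\dots,s_t)}$.
\end{lemma}

\begin{proof}
(a) Suppose $s^a$ and $s^b$ act as zero on the ends of a triangle $A\to B\to C$.
Then $s^b$ on $B$ factors through a twist of $A$, so $s^{a+b}$ acts as zero on
$B$.

(b) A morphism $\phi:E\to C$ satisfies $\phi s_1=s_1\phi=0$, so it extends over
the cone $\cK(s_1)\otimes E$. Repeat with $s_2,\dots,s_t$. For the last claim,
take $\phi=\id_C$ and apply Lemma~\ref{cones}.
\end{proof}

\begin{lemma}\label{syz}
$\cD$ is generated by the $\hS$-modules $M$ having a resolution
\begin{equation}\label{two}
0\to E_1\xrightarrow{\,f\,}E_0\to M\to0
\end{equation}
by free $\hR$-modules. On such an $M$, each $\partial W/\partial x_i$ acts as
zero in $\Dsg$.
\end{lemma}

\begin{proof}
Free $\hS$-modules have such resolutions. If $M$ has projective dimension
$d\ge2$ over $\hR$, the kernel of a free $\hS$-cover therefore has projective
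dimension less than $d$. Hilbert's syzygy theorem gives the first claim.

Since $WM=0$, there is a matrix $g$ with $fg=W$, and hence $gf=W$.
Differentiation gives $\partial_iW=(\partial_if)g+f(\partial_ig)$. Up to twists,
$\partial_iW$ therefore acts on $M$ as the composition of $g:M\to E_1/WE_1$ with
$\partial_if:E_1/WE_1\to M$. The middle module is free over $\hS$.
\end{proof}

Eisenbud's operator \cite[\S1]{Eisenbud} is a natural transformation
$A\to A\{-2\}[2]$ on $\cD$. On a module \eqref{two} it is the class of the exact
sequence
\[
0\to M\{-2\}\to E_1/WE_1\to E_0/WE_0\to M\to0,
\]
which is invertible in $\Dsg$. By Lemma~\ref{syz} we get
\begin{equation}\label{period}
\{2\}\cong[2]\quad\text{on }\Dsg .
\end{equation}
This identification gives the map in Theorem~\ref{main} its meaning:
$A\otimes\cO(D_i)[r_i]$ is $A(w_i)\{r_i\}$, and $\cN_\hPhi(x_i)$ is the functor
induced by $\cN(x_i)$.

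\begin{lemma}\label{verdier}
Let $\cT\subset\cD$ be a triangulated subcategory and $E,E'\in\cD$. Suppose every
morphism from $E$ to an object of $\cT$ factors through some $K\in\cT$ with
$\Hom(K,E'[i])=0$ for all $i$. Then $\Hom_\cD(E,E')\to\Hom_{\cD/\cT}(E,E')$ is
bijective.
\end{lemma}

\begin{proof}
The target is the colimit of $\Hom(A,E')$ over triangles $A\to E\to C$ with
$C\in\cT$. Factor $E\to C$ through $K$, and form a triangle $B\to E\to K$. Then
$B\to E$ factors through $A$, so such $B$ are cofinal. For each of them,
$\Hom(E,E')\to\Hom(B,E')$ is bijective.
\end{proof}

\section{Complete intersections and the singularity category}\label{ci}

The ring $S[p]=\hR/(G_1,\dots,G_\ell)$ is a quotient of $\hS$. Thus
$\Theta M=M\otimes_SS[p]$, with $M$ in R-degree $0$, defines an exact functor
$\Theta:D^b(\gr S)\to\cD$.

\begin{proposition}\label{theta}
$\Theta$ induces an equivalence $D^b(\gr S)\to\Dsg$.
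\end{proposition}

\begin{proof}
\emph{Morphisms.} The ideals $(W)\subset(G_1,\dots,G_\ell)$ are generated by
regular sequences. By Tate \cite[Theorem~4]{Tate}, a free resolution of $S[p]$
over $\hS$ is therefore obtained by adjoining exterior variables $e_a$ with
$\partial e_a=G_a$, and a divided power variable $t$ with
$\partial t=\sum_ap_ae_a$. Here $t$ has R-degree $2$.

Let $L$ be an $\hS$-module vanishing in negative R-degrees, with components
$L_{2j}$. Mapping the resolution to $L$ shows that
$\bigoplus_q\Ext^\bullet(S[p],L(q))$ is the cohomology of
\[
\textstyle\bigwedge(e_1^*,\dots,e_\ell^*)\otimes L,\qquad
\delta=\sum_a\bigl(G_a\,e_a^*\wedge{}+p_a\,\iota_a\bigr).
\]
Here $\iota_a$ is contraction with $e_a$, and $\bigwedge^i\otimes L_{2j}$ sits in
cohomological degree $i+2j$. We need two cases.
\begin{itemize}
\item For $L=\Theta M'$, with $M'$ an $S$-module, the $G_a$ act as zero. What
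remains is the Koszul complex of the $p_a$, with cohomology $M'$ in degree $0$.
\item For $L=\hS\{-r\}$ with $r\ge0$, the complex is exact. Indeed $\delta$ lifts
to $\bigwedge\otimes\hR$, where $\delta^2=W$. If $\delta u=Wv$ there, then
$Wu=W\delta v$, so $u=\delta v$.
\end{itemize}
Hence, for $M$ free, $M'$ a module and all $i$,
\begin{gather}
\Theta:\Hom(M,M'[i])\xrightarrow{\ \sim\ }\Hom_\cD(\Theta M,\Theta M'[i]),
\label{ff}\\
\Hom_\cD(\Theta M,\hS(q)\{-r\}[i])=0\qquad(r\ge0).\label{orth}
\end{gather}
These statements extend to all $M,M'\in D^b(\gr S)$ by the five lemma. To see
this for $M$, take a free resolution; for fixed $i$, its terms in very negative
degrees affect none of the groups.

In a bounded complex $C$ of free $\hS$-modules, the generators of negative
R-degree span a subcomplex $K$. By \eqref{orth}, every morphism $\Theta M\to C$
vanishes in $C/K$, and so factors through $K$. Moreover
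$\Hom(K,\Theta M'[i])=0$, since $\Theta M'$ has nothing in negative R-degrees.
By Lemma~\ref{verdier} and \eqref{ff}, $\Theta$ is fully faithful as a functor to
$\Dsg$.

\emph{Objects.} The essential image $\cU\subset\Dsg$ is now triangulated. It is
closed under R-twists by \eqref{period}, and under summands because the bounded
derived category of an abelian category is idempotent complete \cite{BaS}. Since
$G_a=\partial W/\partial p_a$, Lemmas \ref{syz} and \ref{nil}(b) show that $\Dsg$
is generated by summands of objects of $\cD_{(G_1,\dots,G_\ell)}$. So it is
enough to show that $\cU$ contains every bounded complex $L$ of $S[p]$-modules.

The cohomology of $\cK(p)\otimes L$, where $p=(p_1,\dots,p_\ell)$, is
$(p)$-torsion by Lemma~\ref{cones}. It therefore occupies finitely many
R-degrees, and we induct on their number. If $L$ is not acyclic, let $r$ be the
lowest R-degree in which it has cohomology. Multiplication gives a triangle
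\[
(\Theta L_r)\{-r\}\to L\to L',
\]
in which $L'$ is exact in R-degrees $\le r$. The same is then true of
$\cK(p)\otimes L'$. Tensoring the first term with $\cK(p)$ gives $L_r$, up to
quasi-isomorphism, placed in R-degree $r$. So the cohomology of
$\cK(p)\otimes L'$ occupies exactly one R-degree fewer than that of
$\cK(p)\otimes L$. Thus $L'\in\cU$, and hence $L\in\cU$.
\end{proof}

Recall that $D^b(X)$ is the quotient of $D^b(\gr S)$ by the complexes with
$J_\Sigma$-torsion cohomology \cite[\S3]{Cox}, \cite[Theorem~3.2]{Miyachi}.

\begin{theorem}\label{geometric}
$\Theta$ induces an equivalence $D^b(X)\cong\cC_\hSigma$.
\end{theorem}

\begin{proof}
The functor $\Theta$ takes torsion modules to torsion modules. Conversely,
suppose $\Theta M$ is isomorphic in $\Dsg$ to a module annihilated by
$J_\hSigma$. The generators of $J_\Sigma$ then act as zero on $\Theta M$. By
faithfulness they act as zero on $M$, and so on its cohomology. Thus the
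equivalence of Proposition~\ref{theta} matches the subcategories to be divided
out.
\end{proof}

\section{Equivalences between phases}\label{phases}

Let $\hPhi_+$ and $\hPhi_-$ be neighbouring phases. Let $T:\Z^k\to\Z$ be the
primitive linear form that vanishes on their common wall and is nonnegative on
the side of $\hPhi_+$. An element of degree $q$ has \emph{weight} $T(q)$; in
particular $W$ has weight zero. Let $y=(y_1,\dots,y_t)$ be the variables of
positive weight, and $z$ those of negative weight. Since the $w_i$ span $\Z^k$
and sum to zero, the weights of the $y_j$ add up to some $\sigma>0$, and those of
the $z_j$ to $-\sigma$.

Fix $m\in\Z$. Let $\cG_m\subset\cD$ consist of the objects that have a bounded
above resolution by finite sums of modules $\hS(q)\{r\}$ with
$m\le T(q)<m+\sigma$. This is a triangulated subcategory. The condition says that
all generators have weights in the \emph{window} $[\mu,\mu+\sigma)$, where
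$\mu=1-m-\sigma$.

\begin{proposition}\label{window}
The projections $\pi_+:\cG_m\to\cD/\cD_{(y)}$ and $\pi_-:\cG_m\to\cD/\cD_{(z)}$
are equivalences. In either quotient, every free module lies in the subcategory
generated by the free modules in $\cG_m$.
\end{proposition}

\begin{proof}
Changing the sign of $T$ exchanges the two cases, so we treat $\pi_+$.

\emph{Morphisms.} Let $E,E'\in\cG_m$ be given by resolutions as above. By
Lemma~\ref{nil}, any morphism from $E$ to an object of $\cD_{(y)}$ factors
through $\cK\otimes E\in\cD_{(y)}$, where $\cK=\cK(y_1^c,\dots,y_t^c)$ and $c$ is
large. By Lemma~\ref{verdier}, it suffices to show that
\[
\Hom(\cK\otimes E,E'[i])=\Hom(E,\cK^\vee\otimes E'[i])
\]
vanishes for all $i$.

Over $\hR$, the only cohomology of the dual Koszul complex is
$\hR/(y_1^c,\dots,y_t^c)$, with generator of weight $-c\sigma$. Its weights are
at most $-c\sigma+(c-1)\sigma=-\sigma$. As $W$ is a nonzerodivisor of weight
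zero, $\cK^\vee$ is also exact in weights $>-\sigma$ over $\hS$. The generators
of $E'$ have weights $<\mu+\sigma$, so $\cK^\vee\otimes E'$ is exact in weights
$\ge\mu$. The generators of $E$ have weights $\ge\mu$. Hence every chain map
$E\to\cK^\vee\otimes E'[i]$ is null-homotopic.

\emph{Objects.} The essential image of $\pi_+$ is now triangulated, so it
suffices to reach the modules $M$ of \eqref{two}. By Lemma~\ref{cones},
\begin{equation}\label{rel}
\cN(y_1)\circ\dots\circ\cN(y_t)(M)\cong0\quad\text{in }\cD/\cD_{(y)}.
\end{equation}
The first term of this complex is $M$, and the others are sums of twists
$M(q)\{r\}$ with $T(q)\ge1$. Iterating, we see that $M$ lies in the subcategory
generated by its twists with $T(q)\ge c$, for any $c$. Such a twist lowers all
weights by at least $c$. We may therefore assume that the generators of $E_0$ and
$E_1$ have weights $<\mu+\sigma$.

Let $\tau E_i\subset E_i$ be the submodule generated by all elements of weight
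$\ge\mu$, and define $M'$ by
\[
0\to\tau E_1\xrightarrow{\,f\,}\tau E_0\to M'\to0 .
\]
The map $M'\to M$ is bijective in weights $\ge\mu$. These weights generate $M'$,
so $WM'=0$. The kernel and cokernel of $M'\to M$ have weights $<\mu$, and so are
$(y)$-torsion. Thus $M'\cong M$ in the quotient. It remains to show that
$M'\in\cG_m$.

Call an $\hR$-module $L$ \emph{restricted} if all weights of
$\Tor^{\hR}_\bullet(L,\C)$ lie in the window. If two terms of a short exact
sequence are restricted, so is the third. For a free generator $e$ of weight
$<\mu+\sigma$, inspection of monomials gives
\[
\tau(\hR e)=\hR\otimes_{\C[y]}(\C[y]e)_{\ge\mu}.
\]
Its $\Tor$ is the Koszul homology of $y$ on $(\C[y]e)_{\ge\mu}$. This Koszul
complex is zero in weights $<\mu$. In weights $\ge\mu+\sigma$ it coincides with
the Koszul complex on $\C[y]e$, whose homology is just $\C e$, so it is exact
there. Hence $\tau E_0$ and $\tau E_1$ are restricted, and so is $M'$.

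The minimal free $\hS$-cover of a restricted $\hS$-module has its generators in
the window. The cover is itself restricted, because $W$ has weight zero, and
hence so is its kernel. Repeating this resolves $M'$ within the window.

\emph{Free modules.} For $M=\hS(q)\{r\}$, the complex \eqref{rel} consists of
twists by degrees $q'$ with $T(q)\le T(q')\le T(q)+\sigma$. Each extreme value
occurs exactly once, at an end of the complex. The last claim follows by
induction upwards and downwards from the window.
\end{proof}

\begin{theorem}\label{walls}
For every $m\in\Z$, the functor $\pi_-\pi_+^{-1}$ induces an equivalence
$F_m:\cC_{\hPhi_+}\to\cC_{\hPhi_-}$.
\end{theorem}

\begin{proof}
Choose a lattice point $\theta_0$ in the relative interior of the wall. Let $J_0$
be generated by the monomials whose degree is a positive multiple of $\theta_0$.
It has finitely many monomial generators $u_j$, all of weight zero, and
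$x\notin V(J_0)$ if and only if $\theta_0\in\Gamma(x)$. As in \cite[\S4.5]{HHP},
\begin{equation}\label{loci}
Z_{\hPhi_+}=V(J_0)\cup V(y),\qquad Z_{\hPhi_-}=V(J_0)\cup V(z).
\end{equation}
Indeed, if $x\notin Z_{\hPhi_+}$, then by \eqref{git} the closed cone $\Gamma(x)$
contains the whole phase. So it contains $\theta_0$, and some $y_j$ is nonzero at
$x$. Conversely, if $\theta_0\in\Gamma(x)$ and $x_i\ne0$ with $T(w_i)>0$, then
$\Gamma(x)$ contains $\theta_0+\varepsilon w_i$. For small $\varepsilon>0$ this
point is interior to the phase. The other side is symmetric.

Thus $\cC_{\hPhi_+}$ is the quotient of $\cD/\cD_{(y)}$ by the free modules and
the modules annihilated by $J_{\hPhi_+}$, and likewise for $\hPhi_-$. We show
that $\pi_-\pi_+^{-1}$ sends both kinds of modules to zero in $\cC_{\hPhi_-}$.
It fixes the free modules in $\cG_m$, so the last claim of
Proposition~\ref{window} settles the first kind.

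Let $J_{\hPhi_+}M=0$, and choose $E\in\cG_m$ with $\pi_+E\cong M$. By
\eqref{loci}, for large $c$ the module $u_j^cM$ is $(y)$-torsion. So $u_j^c$ acts
as zero on $\pi_+E$. Since $u_j$ has weight zero, its action on $E$ is a morphism
of $\cG_m$. By faithfulness, $u_j^c$ acts as zero on $E$ in $\cD$. By
Lemma~\ref{nil}(b), $E$ is a summand of an object of
$\cD_{J_0}\subset\cD_{J_{\hPhi_-}}$, and so it vanishes in $\cC_{\hPhi_-}$.

Hence $\pi_-\pi_+^{-1}$ descends. By symmetry so does its inverse, and the
induced functors are inverse to each other.
\end{proof}

Like the functor of \cite{HW}, $F_m$ is the identity on objects and morphisms of
the window.

\section{Autoequivalences: The relations}\label{relations}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{cones}, $\bigcirc_{i\in\cI}\,\cN(x_i)$ takes values in $\cD_I$,
where $I=(x_i:i\in\cI)$. By hypothesis, each monomial \eqref{cox} contains some
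$x_i$ with $i\in\cI$. So $J_\hPhi\subset I$, and every object of $\cD_I$ is zero
in $\cC_\hPhi$.
\end{proof}

We now carry the relations to $X$. The secondary fan is complete, so any phase
$\hPhi$ is joined to $\hSigma$ by a chain of walls. Let $F:D^b(X)\to\cC_\hPhi$ be
the composition of $\Theta$ with any choice of the equivalences $F_m$ along such
a chain. Write $\cM^q_\hPhi$ for the twist $A\mapsto A(q)$ on $\cC_\hPhi$, and
put
\[
\cM_F^q=F^{-1}\cM_\hPhi^qF,\qquad \cN_F(x_i)=F^{-1}\cN_\hPhi(x_i)F .
\]
Then $\cN_F(x_i)$ is the cone of the natural transformation
$\id\to\cM_F^{w_i}[r_i]$ obtained from $x_i$.

\begin{theorem}\label{full}
The $\cM_F^q$ define an action of $\Pic(\PP_\hSigma)=\Z^k$ on
$D^b(X)\cong\cC_\hSigma$. For every $\cI$ as in Theorem~\ref{main}, and in
particular for every primitive collection of $\hPhi$,
\[
\bigcirc_{i\in\cI}\,\cN_F(x_i)\cong0 .
\]
If $\hat v_i$ is not an edge of $\hPhi$, then $\cN_F(x_i)\cong0$ and
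$\cM_F^{w_i}\cong[-r_i]$.
\end{theorem}

\begin{proof}
By Theorems \ref{geometric} and \ref{walls}, $F$ is an exact equivalence.
Conjugate the action by twists, and the relation of Theorem~\ref{main}, by $F$.
For the last statement take $\cI=\{i\}$; a natural transformation with zero cone
is an isomorphism.
\end{proof}

\section{Applications}

\subsection{The relations in K-theory}
Since $r_i$ is even, $\cN_\hPhi(x_i)$ acts on $K(\cC_\hPhi)$ as
$M^{D_i}_\hPhi-\id$. Corollary~\ref{kth} follows.

\subsection{Shorter relations}
Let $s_1,\dots,s_t\in\hR$ be homogeneous, and suppose only that
\[
V(s_1,\dots,s_t)\cap\{dW=0\}\subset Z_\hPhi .
\]
Then $\cN(s_1)\circ\dots\circ\cN(s_t)$ still vanishes on $\cC_\hPhi$. Indeed,
let $I$ be the Jacobian ideal of $W$. By Lemmas \ref{syz} and \ref{nil}(b),
$\Dsg$ is generated by summands of objects of $\cD_I$. By Lemma~\ref{cones}, the
composition maps $\cD_I$ into $\cD_{I+(s_1,\dots,s_t)}\subset\cD_{J_\hPhi}$.
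Since $I$ contains the $G_a$, this includes the sharper relations that
\cite[Proposition~2]{HW} gives in the geometric phase.

\subsection{The quintic}
Here there are two phases, with ideals $(x_1,\dots,x_5)$ and $(p)$. In the first,
a generic quintic misses the point $x_1=\dots=x_4=0$. The shorter relation then
gives $(M-\id)^4=0$ for the twist by $\cO_X(1)$. In the second, $p$ has degree
$-5$ and R-degree $2$, and its vector is not an edge of the fan.
Theorem~\ref{full} gives $(\cM_F^1)^5\cong[2]$ on $D^b(X)$.

\begin{thebibliography}{99}

\bibitem{BDF} M.~Ballard, C.~Diemer and D.~Favero, \emph{Kernels from
compactifications}, arXiv:1710.01418.

\bibitem{BFK} M.~Ballard, D.~Favero and L.~Katzarkov, \emph{Variation of
geometric invariant theory quotients and derived categories}, J. Reine Angew.
Math. \textbf{746} (2019), 235--303.

\bibitem{BaS} P.~Balmer and M.~Schlichting, \emph{Idempotent completion of
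triangulated categories}, J. Algebra \textbf{236} (2001), 819--834.

\bibitem{BuS} J.~Burke and G.~Stevenson, \emph{The derived category of a graded
Gorenstein ring}, arXiv:1507.00830.

\bibitem{Cox} D.~Cox, \emph{The homogeneous coordinate ring of a toric variety},
J. Algebraic Geom. \textbf{4} (1995), 17--50.

\bibitem{CLS} D.~Cox, J.~Little and H.~Schenck, \emph{Toric varieties}, Grad.
Stud. Math. \textbf{124}, Amer. Math. Soc., 2011.

\bibitem{Eisenbud} D.~Eisenbud, \emph{Homological algebra on a complete
intersection, with an application to group representations}, Trans. Amer. Math.
Soc. \textbf{260} (1980), 35--64.

\bibitem{HL} D.~Halpern-Leistner, \emph{The derived category of a GIT quotient},
J. Amer. Math. Soc. \textbf{28} (2015), 871--912.

\bibitem{HHP} M.~Herbst, K.~Hori and D.~Page, \emph{Phases of $N=2$ theories in
$1+1$ dimensions with boundary}, arXiv:0803.2045.

\bibitem{HW} M.~Herbst and J.~Walcher, \emph{On the unipotence of
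autoequivalences of toric complete intersection Calabi--Yau categories},
arXiv:0911.4595.

\bibitem{Hirano} Y.~Hirano, \emph{Derived Kn\"orrer periodicity and Orlov's
theorem for gauged Landau--Ginzburg models}, Compos. Math. \textbf{153} (2017),
973--1007.

\bibitem{Isik} M.~U.~Isik, \emph{Equivalence of the derived category of a variety
with a singularity category}, arXiv:1011.1484.

\bibitem{Kawamata} Y.~Kawamata, \emph{Log crepant birational maps and derived
categories}, J. Math. Sci. Univ. Tokyo \textbf{12} (2005), 211--231.

\bibitem{Miyachi} J.~Miyachi, \emph{Localization of triangulated categories and
derived categories}, J. Algebra \textbf{141} (1991), 463--483.

\bibitem{Orlov} D.~Orlov, \emph{Derived categories of coherent sheaves and
triangulated categories of singularities}, in: Algebra, arithmetic, and geometry,
Vol.~II, Progr. Math. \textbf{270}, Birkh\"auser, 2009, 503--531.

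\bibitem{Segal} E.~Segal, \emph{Equivalences between GIT quotients of
Landau--Ginzburg B-models}, Comm. Math. Phys. \textbf{304} (2011), 411--432.

\bibitem{Shipman} I.~Shipman, \emph{A geometric approach to Orlov's theorem},
Compos. Math. \textbf{148} (2012), 1365--1389.

\bibitem{Tate} J.~Tate, \emph{Homology of Noetherian rings and local rings},
Illinois J. Math. \textbf{1} (1957), 14--27.

\bibitem{vdB} M.~van den Bergh, \emph{Non-commutative crepant resolutions}, in:
The legacy of Niels Henrik Abel, Springer, 2004, 749--770.

\bibitem{Yeung} W.-K.~Yeung, \emph{Weight truncation for wall-crossings in
birational cobordisms}, arXiv:2001.10431.

\end{thebibliography}

\end{document}
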